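\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\abs}[1]{|#1|}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Spec}{\mathrm{Spec}}

\title{The spectral diameter of an ellipsoid via rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the formula of Alizadeh, Atallah and Cant for the spectral diameter of a symplectic ellipsoid. The sharp bound for a ball is obtained by following one spectral invariant while the map is rotated through a full turn. The lower bound comes from one explicit Hamiltonian.
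\end{abstract}

\maketitle

\section{Introduction}

\subsection{The spectral diameter of an ellipsoid}

Every compactly supported Hamiltonian diffeomorphism $\psi$ of $\C^{n}$ has a Floer-theoretic \emph{spectral invariant} $c(\psi)$ and a \emph{spectral norm} $\gamma(\psi)=c(\psi)+c(\psi^{-1})$; see \cite{Vit92,Sch00,FS07} and \S\ref{sec:norm}. The \emph{spectral diameter} $\gamma(U)$ of an open set $U$ is the supremum of $\gamma(\psi)$ over time-one maps of Hamiltonians with compact support in $U$. Write:
\begin{equation*}
  E(a_{1},\dots,a_{n})=\set{z\in\C^{n}:\textstyle\sum \pi\abs{z_{j}}^{2}/a_{j}<1},
\end{equation*}
and let $B(a)=E(a,\dots,a)$ and $Z(a)=E(a,\infty,\dots,\infty)$. Our purpose is to give a simpler proof of the main result of \cite{AAC}:

\begin{theorem}[Alizadeh--Atallah--Cant]\label{thm:main}
  If $0<a_{1}\le\dots\le a_{n}\le\infty$ and $a_{1}$ is finite, then:
  \begin{equation*}
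    \gamma(E(a_{1},\dots,a_{n}))=\min\set{a_{n},2a_{1}}.
  \end{equation*}
  Thus $\gamma(B(1))=1$ and, for $n\ge 2$, $\gamma(Z(1))=2$.
\end{theorem}

\subsection{Outline of argument}\label{sec:outline}

As in \cite{AAC}, there are three inequalities to prove:
\begin{enumerate}
\item \emph{The cylinder}: $\gamma(Z(a))\le 2a$. This is classical, and a proof is included in \S\ref{sec:cylinder}.
\item \emph{The lower bound}: $\gamma(E(a_{1},\dots,a_{n}))\ge\min\set{a_{n},2a_{1}}$. In \S\ref{sec:lower} we write down an odd Hamiltonian on the ellipsoid with only three action values.
\item \emph{The ball}: $\gamma(B(a))\le a$. This is the heart of the theorem; see \S\ref{sec:full-turn} and \S\ref{sec:ball}.
\end{enumerate}
Since $E(a_{1},\dots,a_{n})$ lies in $Z(a_{1})$, and in $B(a_{n})$ when $a_{n}$ is finite, these inequalities imply Theorem \ref{thm:main}.

\subsection{Rotating through a full turn}\label{sec:full-turn}

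Let $\rho_{\theta}(z)=e^{2\pi i\theta}z$. For $\theta\in(0,1)$ the map $\rho_{-\theta}\psi$ has no fixed points near infinity, and its Floer homology is one-dimensional. It therefore has a single spectral invariant, which we denote by $\ell(\rho_{-\theta}\psi)$.

\begin{theorem}\label{thm:turn}
  Let $\psi$ be generated by a Hamiltonian with compact support in $B(a)$. Then $f(\theta)=\ell(\rho_{-\theta}\psi)$ is an $a$-Lipschitz function on $(0,1)$, and:
  \begin{equation*}
    \lim_{\theta\to 0}f(\theta)=c(\psi),\qquad \lim_{\theta\to 1}f(\theta)=-c(\psi^{-1}).
  \end{equation*}
\end{theorem}

The difference of the two limits is $\gamma(\psi)$, so (3) follows at once. The first limit is the definition of $c$, and the second is the same definition read through duality. The Lipschitz bound holds because the Floer complex lives inside $B(a)$, where the Hamiltonian $\pi\abs{z}^{2}$ generating the rotation is less than $a$.

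\subsection{Comparison with earlier work}

The idea that the ball is governed by the loop $\rho_{\theta}$, together with duality and the one-dimensionality of Floer homology, is due to \cite{AAC}. Their proof is a chain of five identities and inequalities between spectral invariants of a unit class and a point class. It uses the pair-of-pants product for non-compactly supported systems, a naturality transformation in the spirit of \cite{Sei97}, and an action estimate for an auxiliary radial flow. Here that chain is replaced by the Lipschitz bound, and neither upper bound uses a product. The loop enters only through the equation $\rho_{1}=\id$, since the fixed point complex of \cite{DS94}, also used in \cite{AAC}, depends only on the time-one map. The duality lemma is the one-dimensional case of an argument from \cite{EP03}. For $n=1$, inequality (3) is also listed, without proof, in \cite[\S2.2]{BP24}, where spectral invariants are extended to maps that move the boundary of the disc.

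For the lower bound, \cite{AAC} pack the ellipsoid by two balls using toric geometry and the embeddings of \cite{Schl05}. They then place bumps of opposite signs in the balls and run a deformation argument based on spectrality and non-degeneracy. We keep the opposite bumps and these two properties. A formula takes the place of the packing, and a symmetry takes the place of the deformation. The formula is built from the isotonic oscillator, whose isochronicity is classical; see, e.g., \cite{CV05}.

The argument for the cylinder is the usual proof of the energy-capacity inequality; compare \cite{Vit92,HZ94,FGS05}. Besides the construction of the Floer complex and the maximum principle, we quote only the general properties \ref{P1}--\ref{P4} below. No result of \cite{AAC} is used.

\section{Proofs}

\subsection{Floer homology of maps which are rotations at infinity}

This section fixes notation and records the standard facts we need; see \cite{DS94,Vit99,Sch00,FS07}.

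\subsubsection{Conventions}

Let $\lambda=\frac12\sum(x_{j}\d y_{j}-y_{j}\d x_{j})$, $\omega=\d\lambda$ and $X_{G}=i\nabla G$. The function $r=\pi\abs{z}^{2}$ generates $\rho_{t}$, and $\lambda(X_{r})=r$. If $G_{t}$ and $K_{t}$ generate $g_{t}$ and $\kappa_{t}$, then $G_{t}+K_{t}\circ g_{t}^{-1}$ generates $g_{t}\kappa_{t}$. Hamiltonians are $1$-periodic in time. To keep such compositions periodic, we reparametrize compactly supported Hamiltonians, when needed, so that they vanish for $t$ near $\Z$.

A Hamiltonian $G_{t}$ has \emph{slope} $\sigma$ if it equals $\sigma r$ outside a compact set. The time-one maps of such Hamiltonians, for all $\sigma\in\R$, form a group. We call an element of this group \emph{admissible} if $\sigma\notin\Z$, that is, if it is a non-trivial rotation near infinity.

\subsubsection{Action}

Let $G_{t}$ have slope $\sigma$, flow $g_{t}$ and time-one map $g$. Set:
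\begin{equation*}
  A_{g}(z)=\int_{0}^{1}\big(G_{t}-\lambda(X_{G_{t}})\big)(g_{t}(z))\,\d t.
\end{equation*}
At a fixed point this is the usual action of the corresponding orbit. The function $A_{g}$ has compact support, and Cartan's formula gives $\d A_{g}=\lambda-g^{*}\lambda$. These two properties determine $A_{g}$. Hence it depends only on $g$, and:
\begin{equation}\label{eq:cocycle}
  A_{gg'}=A_{g}\circ g'+A_{g'}.
\end{equation}
The \emph{spectrum} $\Spec(g)$ is the set of values of $A_{g}$ at fixed points of $g$.

\subsubsection{The Floer complex}

Suppose $g$ is admissible and has non-degenerate fixed points. Choose a generic family $J_{t}$ of compatible almost complex structures, equal to $i$ outside a compact set, with $J_{t+1}=g^{*}J_{t}$. The complex $\CF(g)$ is spanned over $\Z/2$ by the finitely many fixed points of $g$. Its differential counts rigid finite energy solutions $w:\R^{2}\to\C^{n}$ of:
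\begin{equation}\label{eq:floer}
  \bd_{s}w+J_{t}(w)\bd_{t}w=0,\qquad g(w(s,t+1))=w(s,t),
\end{equation}
and it decreases $A_{g}$. No Hamiltonian appears in this definition. However, for \emph{any} $G_{t}$ of slope $\sigma$ generating $g$, the substitution $u(s,t)=g_{t}(w(s,t))$ identifies $\CF(g)$ with the usual filtered Floer complex of $G_{t}$. Continuation to $\sigma r$, whose only $1$-periodic orbit is the origin, shows that the homology is one-dimensional.

\subsubsection{The invariant $\ell$}

Let $\ell(g)$ be the least $\tau$ such that the non-zero homology class is represented by a sum of fixed points with action at most $\tau$. This number does not depend on $J_{t}$. It has the following properties:
\begin{enumerate}[label=(P\arabic*),series=props]
\item\label{P1} \emph{Continuity.} If $\kappa$ is the time-one map of a compactly supported $K_{t}$, then $\ell(g\kappa)-\ell(g)$ and $\ell(\kappa g)-\ell(g)$ lie between $\int_{0}^{1}\min K_{t}\,\d t$ and $\int_{0}^{1}\max K_{t}\,\d t$.
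\item\label{P2} \emph{Invariance.} $\ell(\rho_{\theta}g\rho_{-\theta})=\ell(g)$ for every $\theta$.
\end{enumerate}
Property \ref{P1} is the energy estimate for continuation maps between Hamiltonians of equal slope; for $\kappa g$, note that $g^{-1}\kappa g$ is generated by $K_{t}\circ g$. Property \ref{P2} holds because rotations preserve $\lambda$ and $i$. By \ref{P1}, $\ell$ extends to all admissible maps, and the extension has both properties.

\subsubsection{The spectral norm}\label{sec:norm}

For compactly supported $\psi$, one defines:
\begin{equation}\label{eq:def-c}
  c(\psi)=\lim_{\theta\to 0^{+}}\ell(\rho_{-\theta}\psi),\qquad \gamma(\psi)=c(\psi)+c(\psi^{-1}).
\end{equation}
This agrees with the definition in \cite{AAC}. Indeed, for small negative slopes the non-zero class is the unit. Moreover, the flow used there in place of $\rho_{-\theta}$ differs from it by a compactly supported Hamiltonian of size $O(\theta)$, which by \ref{P1} does not affect the limit.

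Properties \ref{P1} and \ref{P2} pass to $c$. We also use two classical facts \cite{Vit92,HZ94,Sch00,FS07}:
\begin{enumerate}[label=(P\arabic*),resume=props]
\item\label{P3} \emph{Spectrality.} $c(\psi)\in\Spec(\psi)$, and $\Spec(\psi)$ is nowhere dense in $\R$. In particular $c(\id)=0$.
\item\label{P4} \emph{Non-degeneracy.} $\gamma(\psi)>0$ whenever $\psi\ne\id$.
\end{enumerate}
Neither of these is needed for Theorem \ref{thm:turn}.

\subsection{The upper bound for a cylinder}\label{sec:cylinder}

\begin{prop}\label{prop:cylinder}
  If $\psi$ is generated by a Hamiltonian supported in a compact set $S\subset Z(a)$, then $c(\psi)\le a$. Consequently $\gamma(Z(a))\le 2a$.
\end{prop}
\begin{proof}
  Write $a=\pi R^{2}$. On the slab $\set{\abs{x_{1}}<R}$, consider the function:
  \begin{equation*}
    z\mapsto\int_{-R}^{x_{1}}2\sqrt{R^{2}-\xi^{2}}\,\d\xi\in[0,a].
  \end{equation*}
  Its time-one map shifts each vertical chord of the disc $\set{\abs{z_{1}}<R}$ by its own length, and so displaces $Z(a)$. Cut it off outside a neighbourhood of the compact set swept out by $S$. This gives a compactly supported $K$ with $0\le K\le a$ whose time-one map $\kappa$ satisfies $\kappa(S)\cap S=\emptyset$.

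  Let $\psi_{t}$ be the flow ending at $\psi$. It preserves $S$, so neither $\kappa$ nor $\kappa\psi_{t}$ has a fixed point in $S$. Outside $S$ we have $\psi_{t}=\id$ and $A_{\psi_{t}}=0$. Hence $\Spec(\kappa\psi_{t})=\Spec(\kappa)$ by \eqref{eq:cocycle}. The continuous function $t\mapsto c(\kappa\psi_{t})$ is therefore constant, by \ref{P3}. Applying \ref{P1} twice:
  \begin{equation*}
    c(\psi)\le c(\kappa\psi)=c(\kappa)\le a.
  \end{equation*}
  The same bound applies to $\psi^{-1}$.
\end{proof}

\subsection{An odd Hamiltonian on the ellipsoid}\label{sec:lower}

\begin{prop}\label{prop:lower}
  If $b=\min\set{a_{1},a_{n}/2}$, then $\gamma(E(a_{1},\dots,a_{n}))\ge 2b$.
\end{prop}
\begin{proof}
  Fix $m\in(0,b)$ and $\epsilon>0$ with $m+\pi\epsilon<b$. On $\set{x_{n}\ne 0}$ define:
  \begin{equation*}
    Q(z)=\sum_{j<n}\pi\abs{z_{j}}^{2}+\frac{\pi}{2}\Big(\abs{z_{n}}^{2}+\frac{\epsilon^{2}}{x_{n}^{2}}\Big).
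  \end{equation*}
  The sublevel sets of $Q$ are compact, and $\set{Q<b}$ lies in the ellipsoid because $\sum\pi\abs{z_{j}}^{2}/a_{j}\le Q/b$. The minimum of $Q$ is $\pi\epsilon$, attained at $\pm p$, where $p=(0,\dots,0,\sqrt{\epsilon})$.

  The flow of $Q$ satisfies $\dot z_{j}=2\pi iz_{j}$ for $j<n$, and $\dot z_{n}=\pi i(z_{n}-\epsilon^{2}x_{n}^{-3})$. For $\zeta=z_{n}^{2}-\epsilon^{2}x_{n}^{-2}$ this gives:
  \begin{equation*}
    \dot\zeta=2\pi iz_{n}(z_{n}-\epsilon^{2}x_{n}^{-3})-2\pi\epsilon^{2}x_{n}^{-3}y_{n}=2\pi i\zeta.
  \end{equation*}
  So the vector $(z_{1},\dots,z_{n-1},\zeta)$ evolves by $\rho_{t}$. It vanishes only at $\pm p$, and thus no other point returns to itself after a time $t$ with $0<\abs{t}<1$.

  Choose a smooth $h:[\pi\epsilon,\infty)\to[0,m]$, supported in $[\pi\epsilon,b)$, with $h(\pi\epsilon)=m$ and with $-1<h'<0$ wherever $h>0$. Then:
  \begin{equation*}
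    H=\mathrm{sign}(x_{n})\,h(Q),
  \end{equation*}
  extended by zero, is smooth and has compact support in the ellipsoid. Its time-one map $\psi$ moves each point of $\set{x_{n}\neq 0}$ along the flow of $Q$ for time $\pm h'(Q)$. The fixed points of $\psi$ are therefore $\pm p$ and the zeros of $H$. All of these are critical points of $H$, so $\Spec(\psi)=\set{-m,0,m}$.

  Since $H(-z)=-H(z)$, the rotation $\rho_{1/2}$ conjugates $\psi$ to $\psi^{-1}$. Hence $\gamma(\psi)=2c(\psi)$ by \ref{P2}. This number is positive by \ref{P4}, so it equals $2m$ by \ref{P3}. Now let $m\to b$.
\end{proof}

\subsection{Duality and locality}

\begin{lemma}\label{lem:duality}
  Every admissible $g$ satisfies $\ell(g^{-1})=-\ell(g)$.
\end{lemma}
\begin{proof}
  By \ref{P1} we may assume that $g$ is non-degenerate. The maps $g$ and $g^{-1}$ have the same fixed points, with opposite actions by \eqref{eq:cocycle}. Replacing $w(s,t)$ by $w(-s,-t)$ turns solutions of \eqref{eq:floer} for $(g,J_{t})$ into solutions for $(g^{-1},J_{-t})$ and exchanges their two ends. So $\CF(g^{-1})$ is the dual $C^{*}$ of the complex $C=\CF(g)$.

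  Let $\tau\notin\Spec(g)$, and let $C_{<\tau}$ be the subcomplex of action less than $\tau$. The dual of $C/C_{<\tau}$ is the subcomplex of $\CF(g^{-1})$ of action less than $-\tau$. Since $H(C)$ is one-dimensional:
  \begin{align*}
    \ell(g)<\tau&\iff H(C_{<\tau})\to H(C)\text{ is onto}\\
                &\iff H(C)\to H(C/C_{<\tau})\text{ is zero}\\
                &\iff H((C/C_{<\tau})^{*})\to H(C^{*})\text{ is zero}\\
                &\iff \ell(g^{-1})>-\tau.\qedhere
  \end{align*}
\end{proof}

\begin{lemma}\label{lem:locality}
  Suppose two Hamiltonians of non-integer slopes agree on $\set{r\le b}$. Suppose also that, on $\set{r\ge b}$, each is a function of $r$ alone whose derivative is nowhere an integer. Then their time-one maps have the same invariant $\ell$.
\end{lemma}
\begin{proof}
  The two Hamiltonians have the same $1$-periodic orbits, all inside $B(b)$. By \ref{P1}, we may add to both the same small perturbation, supported in $B(b)$, and assume these orbits are non-degenerate. Use the same generic almost complex structure for both, equal to $i$ outside $B(b)$.

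  Let $u$ be a Floer cylinder for either Hamiltonian, and write that Hamiltonian as $h(r)$ on $\set{r\ge b}$. Put $v=r\circ u$. On the precompact open set $\set{v>b}$, Floer's equation reads $\bd_{s}u+i\bd_{t}u+2\pi h'(v)u=0$, and it implies:
  \begin{equation*}
    \Delta v+4\pi h''(v)\,v\,\bd_{s}v=4\pi\abs{\bd_{s}u}^{2}\ge 0;
  \end{equation*}
  see \cite{Vit99} or \cite[\S2]{FS07}. By the maximum principle, $\set{v>b}$ is empty. All cylinders thus stay where the Hamiltonians agree, and the two filtered complexes coincide.
\end{proof}

\subsection{The upper bound for a ball}\label{sec:ball}

\begin{proof}[Proof of Theorem \ref{thm:turn}]
  Let $H_{t}$ generate $\psi$, and pick $b<a$ so that $H_{t}$ is supported in $B(b)$. Choose a smooth compactly supported $k:[0,\infty)\to[0,a]$ with $k(r)=r$ for $r\le b$. Let $\theta\in(0,1)$ and let $\epsilon$ satisfy:
  \begin{equation*}
    \abs{\epsilon}\max\abs{k'}<\min\set{\theta,1-\theta}.
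  \end{equation*}
  Denote by $\kappa$ the time-one map of $-\epsilon k(r)$. The maps $\rho_{-\theta-\epsilon}\psi$ and $\kappa\rho_{-\theta}\psi$ are generated, respectively, by:
  \begin{equation*}
    H_{t}\circ\rho_{(\theta+\epsilon)t}-\theta r-\epsilon r\qquad\text{and}\qquad H_{t}\circ\rho_{(\theta+\epsilon)t}-\theta r-\epsilon k(r).
  \end{equation*}
  These Hamiltonians agree on $\set{r\le b}$. On $\set{r\ge b}$ they are functions of $r$ with derivatives in $(-1,0)$. Lemma \ref{lem:locality} and \ref{P1} give:
  \begin{equation*}
    \abs{f(\theta+\epsilon)-f(\theta)}=\abs{\ell(\kappa\rho_{-\theta}\psi)-\ell(\rho_{-\theta}\psi)}\le a\abs{\epsilon}.
  \end{equation*}
  So $f$ is $a$-Lipschitz locally, and hence on all of $(0,1)$.

  The limit of $f$ at $0$ is $c(\psi)$ by \eqref{eq:def-c}. At the other end, $\rho_{1}=\id$, Lemma \ref{lem:duality} and \ref{P2} yield:
  \begin{equation*}
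    f(1-\theta)=\ell(\rho_{\theta}\psi)=-\ell(\psi^{-1}\rho_{-\theta})=-\ell(\rho_{-\theta}\psi^{-1}),
  \end{equation*}
  which tends to $-c(\psi^{-1})$ as $\theta\to 0$.
\end{proof}

Thus $\gamma(\psi)=f(0^{+})-f(1^{-})\le a$, and so $\gamma(B(a))\le a$. Together with Propositions \ref{prop:cylinder} and \ref{prop:lower}, this establishes the three inequalities of \S\ref{sec:outline} and proves Theorem \ref{thm:main}.\hfill$\square$

\end{document}
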